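\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\title{Limit shapes and metastability for random membranes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\E{\mathbb{E}}
\def\Memb{\mathrm{Memb}}
\def\conv{\mathrm{conv}}
\def\ent{\mathrm{ent}}
\def\wt{\mathrm{wt}}
\def\A{\mathcal{A}}
\def\O{\mathcal{O}}

\begin{document}

\begin{abstract}
We study uniformly random minimal membranes, or equivalently reduced plabic graphs, under dilation of the boundary loop. We prove the two limit shape conjectures of Lam and Postnikov for all polypositroids of dimension at most three in $\R^4$. We then show that a new phenomenon appears in $\R^5$, where antiparallel strands attract each other. For a fixed loop dilated $t$ times, we find a set of membranes of probability $e^{-\Omega(t^2)}$ that traps every local dynamics for $e^{\Omega(t)}$ steps, even a dynamics that resamples regions of macroscopic size. In particular, the random walk by local moves on reduced plabic graphs can have mixing time exponential in the number of boundary points.
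\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Random membranes}
A {\it loop\/} $L$ is a closed path in $\Z^n$ whose steps are roots $e_i-e_j$. A {\it membrane\/} is a triangulated disk, or a wedge of disks and segments, that spans $L$ and whose edges are roots. It is {\it minimal\/} if it has the least possible number of triangles. Let $\Memb(L)$ be the set of minimal membranes with boundary $L$. The loop is {\it $j$-increasing\/} if the index $j$ weakly increases along it, for a suitable starting point. The loop of any integer polypositroid is of this kind.

Lam and Postnikov \cite{LP} showed that, for such a loop, $\Memb(L)$ is in bijection with the set of trivalent reduced plabic graphs \cite{Pos} with a given strand permutation, and is connected by tetrahedron and octahedron moves. These membranes give clusters of a cluster algebra, and octahedron moves are mutations. They asked what a random element of $\Memb(tL)$ looks like when the dilation factor $t$ is large. Their Conjecture~29.1 says that it is close, after rescaling, to a deterministic surface. Their Conjecture~29.2 says that the expected empirical measure $\mu_{L,t}$ of its rescaled vertices converges.

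For $n=3$ there is only one minimal membrane; see \cite{DJ} for a study of this case. We consider the next two cases and find that they behave differently.

\subsection{Dimension three}
\begin{theorem}\label{thm:shape}
Let $L$ be a $j$-increasing loop in $\Z^4$. There is a surface $S$ with boundary $L$ such that, for a uniformly random $M\in\Memb(tL)$, the set $\frac1tM$ converges to $S$ in probability in the Hausdorff metric. The measures $\mu_{L,t}$ converge weakly to a probability measure on $S$.
\end{theorem}

A connection with vertex models for $n=4$ is mentioned in \cite[Section~29]{LP}. We identify the model as the six-vertex model with weights $(a,b,c)=(1,1,2)$. The analytic input is the theorem of Lammers and Tassy \cite{LT}, which continues the work of Cohn, Kenyon and Propp \cite{CKP} and of Sheffield \cite{She}.

\subsection{Dimension four}
Theorem~\ref{thm:shape} rests on a concave variational problem. For such a problem, a surface that cannot be improved locally cannot be improved at all. Our main result shows that, for $n=5$, a random membrane can be in equilibrium in every ball of macroscopic radius and still be very far from equilibrium.

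Say that a Markov chain on $\Memb(tL)$ has {\it range $r$\/} if, at each step, all the triangles that are removed or added lie in one ball of radius $r$. The ball may depend on the step. A walk by local moves has bounded range.

\begin{theorem}\label{thm:main}
There exist a $j$-increasing loop $L$ in $\Z^5$, a constant $c>0$, and nonempty sets $\A_t\subset\Memb(tL)$ such that the following holds for all large $t$.
\begin{enumerate}
\item We have $|\A_t|\le e^{-ct^2}\,|\Memb(tL)|$.
\item Take any Markov chain of range $ct$ on $\Memb(tL)$ that preserves the uniform distribution, and start it from a uniformly random element of $\A_t$. With probability at least $1-e^{-ct}$, it stays in $\A_t$ for $e^{ct}$ steps.
\end{enumerate}
In particular, every such chain has mixing time at least $e^{ct}$.
\end{theorem}

\begin{corollary}\label{cor:plabic}
There is a positroid polytope $P$ such that every walk by local moves on minimal $tP$-membranes that preserves the uniform distribution has mixing time $e^{\Omega(t)}$. These membranes correspond to reduced plabic graphs with $O(t)$ boundary points.
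\end{corollary}

For lozenge and domino tilings, the flip dynamics mixes in polynomial time \cite{LRS,RT}, and there is numerical evidence of the same behavior for rhombus tilings of octagons \cite{Des}. Slow mixing is known for the six-vertex model with weights in an ordered phase \cite{Liu,FR}. In Theorem~\ref{thm:main} there are no weights. The obstruction comes from an entropic attraction between antiparallel strands, which we compute in Lemma~\ref{lem:attract}. A group of strands gains entropy by making a detour to a distant part of the membrane, but a strand that has gone only part of the way has lost entropy. This is the mechanism of metastable wetting, which Lacoin and Teixeira \cite{LaTe} analyzed for one path and a wall with a prescribed attraction. Here the attraction has to be derived, and it acts on a macroscopic number of interacting paths.

We do not settle the conjectures of Lam and Postnikov for $n\ge5$, or for their unimodal loops that are not $j$-increasing. Theorem~\ref{thm:main} is compatible with the conjectures.

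\part{Membranes in dimension three}

\section{Positive membranes}\label{sec:positive}

Each triangle of a membrane is a translate of $\pm\conv(e_a,e_b,e_c)$. We call $a,b,c$ its {\it colors}. Thus a triangle has color $i$ exactly when $x_i$ is not constant on it. The level curves of $x_i$ at half-integer values are the {\it strands of color $i$}. A minimal membrane has no closed strands \cite[Theorem~23.3]{LP}. In particular, a coordinate that is constant on $L$ is constant on every minimal membrane.

Let $u_1,\dots,u_n$ be the vertices of a convex polygon, listed counterclockwise, and project $\R^n$ to the plane by $e_i\mapsto u_i$. Orient a membrane so that its boundary loop runs counterclockwise. We call the membrane {\it positive\/} if the projection preserves the orientation of every triangle. This does not depend on the choice of the polygon.

\begin{theorem}[{\cite[Theorem~27.3]{LP}}]\label{thm:LP}
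A membrane with $j$-increasing boundary loop is minimal if and only if it is positive. In this case, for a regular polygon, the projection is injective on the membrane.
\end{theorem}

Our orientation is the mirror image of the one in \cite{LP}. The statement there also mentions polypositroid loops, but the proof uses only that the loop is $j$-increasing, and the result is applied in this generality in \cite[Section~28]{LP}.

\section{Height functions and paths}\label{sec:four}

Let $n=4$, and let $L$ be $j$-increasing. On the hyperplane $x_1+\dots+x_4=k$ that contains $L$, use the coordinates
$$
z=x_4-x_2,\qquad \tau=x_1-x_3,\qquad q=x_2 .
$$
The map $x\mapsto(z,\tau)$ is the projection associated with a square. It sends lattice points to $\Lambda=\{(z,\tau)\in\Z^2\mid z+\tau\equiv k \bmod 2\}$. The edges in directions $(1,\pm1)$ between points of $\Lambda$ divide the plane into {\it diamonds}. We denote the vertices of a diamond by $\mathsf N,\mathsf S,\mathsf W,\mathsf E$. A {\it row\/} is a line on which $\tau$ is a fixed integer.

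Up to sign, the roots have the following coordinates $(z,\tau;q)$:
$$
(1,\pm1;0),\qquad (1,\pm1;-1),\qquad (2,0;-1),\qquad (0,2;0).
$$
A {\it height function\/} is an integer function $q$ on a part of $\Lambda$ that decreases by $0$ or $1$ along each edge $(1,\pm1)$. Its level lines are noncrossing {\it paths\/} through the centers of diamonds, with steps $(\pm1,1)$. Two paths may meet in a diamond, where they both turn, but they cannot share a step.

Let $\Omega$ be the open region enclosed by the projection of $L$.

\begin{lemma}\label{lem:dictionary}
Minimal membranes with boundary $L$ are in bijection with the following data: a height function on $\overline\Omega\cap\Lambda$ with the boundary values given by $L$, and a choice of one of the two diagonals in each diamond of $\Omega$ that is visited by exactly one path, and in which this path turns.
\end{lemma}

\begin{proof}
Every triangle projects to half of a diamond. By Theorem~\ref{thm:LP}, a minimal membrane is the same as a tiling of $\Omega$ by half-diamonds, together with a function $q$ that lifts all edges to roots. The sides of diamonds lift to roots exactly when $q$ is a height function. The vertical diagonal lifts to a root when $q(\mathsf N)=q(\mathsf S)$, and the horizontal one does when $q(\mathsf W)-q(\mathsf E)=1$. In a diamond with zero or two paths, only the first condition holds. In a diamond with one straight path, only the second holds. In a diamond with one turning path, both hold.
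\end{proof}

The number of membranes with a given height function is therefore
\begin{equation}\label{eq:wt}
\wt(q)=\prod_{\text{diamonds}}2^{\,1-(q(\mathsf N)-q(\mathsf S))^2-(q(\mathsf W)-q(\mathsf E)-1)^2}.
\end{equation}
This is the six-vertex weight with $(a,b,c)=(1,1,2)$. The exponent is a sum of concave functions of differences of heights, so
\begin{equation}\label{eq:FKG}
\wt(\max(q,q'))\,\wt(\min(q,q'))\ge\wt(q)\,\wt(q').
\end{equation}

\begin{remark}
The loop $L=(e_1,e_2,e_3,e_4)$ of the tetrahedron gives domain wall boundary conditions. The asymptotic formula of Bleher and Bothner \cite[Theorem~2]{BB} then reads
$|\Memb(tL)|\sim C\,t^{1/12}(\pi/2)^{t^2}$ for a constant $C>0$.
\end{remark}

\section{The limit shape}

It is convenient to replace $q$ by $H=x_2+x_4=z+2q$, which changes by $\pm1$ along edges. In the basis $(1,1),(1,-1)$, its slopes lie in the square $Q=[-1,1]^2$. We call a real function {\it admissible\/} if its gradient lies in $Q$ almost everywhere.

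\begin{lemma}\label{lem:extend}
The boundary values of $H$ extend to a height function on $\Lambda$.
\end{lemma}

\begin{proof}
Let $\lambda,\mu$ be vertices of $L$, and let $y=\mu-\lambda$. The signs of $y$ cannot be $(-,+,-,+)$. Otherwise one arc of $L$ between $\lambda$ and $\mu$ would have steps with $j=1$ and $j=3$, and the other arc would have steps with $j=2$ and $j=4$. The opposite signs are excluded in the same way. Since the coordinates of $y$ sum to zero, either $y_2y_4\le0$ or $y_1y_3\le0$. Hence
$$
|y_2+y_4|=|y_1+y_3|\le\max(|y_4-y_2|,|y_1-y_3|).
$$
The right side is the graph distance in $\Lambda$. The minimum over $\lambda\in L$ of $H(\lambda)$ plus the distance to $\lambda$ is the required extension.
\end{proof}

For $u\in Q$, let $\ent(u)$ be the supremum of the specific entropy plus the specific logarithmic weight, over translation invariant gradient measures of slope $u$. It is the negative of the surface tension. The weight \eqref{eq:wt} has finite range, is translation invariant, and satisfies \eqref{eq:FKG}. So the results of \cite{LT} on submodular Lipschitz potentials apply, and they give the following.

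\begin{theorem}[\cite{LT}]\label{thm:LT}
The function $\ent$ is concave on $Q$ and strictly concave in its interior. Consider the model on $t\Omega$, with boundary conditions that converge after rescaling to an admissible function. For each $\epsilon>0$, with probability $1-e^{-\Omega(t^2)}$, the rescaled height function is uniformly within $\epsilon$ of a maximizer of
$$
I(h)=\int_\Omega\ent(\nabla h)
$$
among admissible functions with these boundary values.
\end{theorem}

Uniqueness of the maximizer is also asserted in \cite{LT}, with a reference to \cite{DS}. As $\ent$ is not strictly concave on $\partial Q$, we include a proof, using a standard perturbation argument.

\begin{lemma}\label{lem:unique}
The maximizer is unique.
\end{lemma}

\begin{proof}
On a side of $Q$ all increments in one direction are fixed. There is no entropy and every diamond has weight $1$, so $\ent=0$ on $\partial Q$. Replacing $c=2$ by $c=\sqrt2$ decreases the weights and gives the domino model \cite{EKLP}. The formula for the domino entropy in \cite{CKP} therefore shows that
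\begin{equation}\label{eq:steep}
\ent((1-\epsilon)u)/\epsilon\to\infty\quad\text{as }\epsilon\to0,
\end{equation}
for every $u$ in the relative interior of a side.

Suppose that $h\ne h'$ are maximizers. Then so is $\bar h=(h+h')/2$. The set $E$ where both $h\ne h'$ and $\nabla h\ne\nabla h'$ has positive measure. By strict concavity, $\nabla\bar h$ lies in the relative interior of a side of $Q$ almost everywhere on $E$. Let $x$ be a density point of $E$ that belongs to $E$. The value $\bar h(x)$ lies strictly between the values of two admissible functions. Hence there is an admissible $g$, with the given boundary values, that is constant in a ball $B$ around $x$. The function
$$
\epsilon^{-1}\bigl(\ent((1-\epsilon)\nabla\bar h+\epsilon\nabla g)-(1-\epsilon)\ent(\nabla\bar h)-\epsilon\,\ent(\nabla g)\bigr)
$$
is nonnegative, and tends to infinity almost everywhere on $E\cap B$ by \eqref{eq:steep}. Fatou's lemma gives $I((1-\epsilon)\bar h+\epsilon g)>I(\bar h)$ for small $\epsilon$, a contradiction.
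\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:shape}]
Apply Lemma~\ref{lem:extend} to $tL$ and use the extension as a boundary condition. By Lemma~\ref{lem:dictionary}, the law of the height function of $M$ differs from the resulting Gibbs measure only through $O(t)$ diamonds on the boundary. This changes probabilities by a factor $e^{O(t)}$. By Theorem~\ref{thm:LT} and Lemma~\ref{lem:unique}, the rescaled height function converges in probability to the maximizer $h$. Let $S$ be the union of $L$ and the graph of $h$. Then $\frac1tM\to S$.

The projection is a bijection between the vertices of $M$ in the closed region $t\overline\Omega$ and the points of $\Lambda$ in this region. The other $O(t)$ vertices lie on $tL$. So $\mu_{L,t}$ converges to the lift to $S$ of the normalized Lebesgue measure on $\Omega$. If $\Omega$ is empty, then $M=tL$, and the limit is normalized length on $S$.
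\end{proof}

\part{Membranes in dimension four}

\section{A loop with a bottleneck}\label{sec:loop}

Let $N$ be a large even integer, and put
$$
d=N^9,\quad s=N^{10},\quad w=N^{12},\quad K=N^{16},\quad a=N^{18},\quad R=10N^{25}.
$$
We first fix $N$ and then let $t\to\infty$. Constants in $O(\cdot)$ are absolute, and constants in $O_N(\cdot)$ may depend on $N$. Write $W=wt$ and $T=2Rt$.

\begin{definition}
Let $L$ be the loop that starts at $ae_2\in\Z^5$ and has the steps
\begin{gather*}
(e_5-e_2)^{w},\ (e_1-e_2)^{w},\ (e_5-e_2)^{a-2w},\ (e_5-e_3),\ (e_5-e_4)^{R},\\
(e_2-e_5)^{R},\ (e_3-e_5),\ (e_4-e_5)^{a-w},\ (e_4-e_1)^{w},\ (e_4-e_2)^{R-a},
\end{gather*}
where the exponents denote repetition. It is closed and $j$-increasing.
\end{definition}

We use the coordinates
$$
z=x_1+x_5-x_3,\qquad \tau=x_2-x_4,
$$
and we call $p=x_1+x_5$ the {\it level}. In the $(z,\tau)$-plane, $tL$ projects to the convex polygon with vertices
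$$
(0,at),\ (at,0),\ (at+2t,0),\ (at+2t+Rt,Rt),\ (at+2t,T),\ (at,T),\ (0,T-at).
$$
The $t$ strands of color $3$ join the two horizontal sides. Near the left side, $W$ strands of color $1$ have to cross $W$ strands of color $5$.

Let $\Gamma$ be the path with steps $e_2-e_4$ that joins the two vertices of $tL$ with $z=at/2$. It cuts $tL$ into a left loop $L^-$ and a right loop $L^+$. Both are $j$-increasing. The coordinate $x_3$ is constant on $L^-$, and $x_1$ is constant on $L^+$.

\begin{definition}
Let $\A_t$ be the set of membranes obtained by gluing an element of $\Memb(L^-)$ and an element of $\Memb(L^+)$ along $\Gamma$.
\end{definition}

By Theorem~\ref{thm:LP}, we have $\A_t\subset\Memb(tL)$, and $\A_t$ consists of all minimal membranes that contain $\Gamma$ as a path of edges. Each half has only four colors, so Section~\ref{sec:four} applies to it.

\subsection{The left half}
Let $\O\subset[0,1]^{W\times W}$ be the polytope of arrays that weakly increase along rows and columns. Its volume is $V=\prod_{i,j=1}^W(i+j-1)^{-1}$. Put
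$$
m=(R-a)t-5W.
$$

\begin{lemma}\label{lem:left}
We have $|\Memb(L^-)|\le V\,(4(m+9W))^{W^2}$. In every element of $\Memb(L^-)$, the triangles of color $1$ lie in the region $z\le2W+1$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:dictionary} with the colors $(5,1,2,4)$ in the roles of $(1,2,3,4)$. The plane coordinates are now $z'=x_4-x_1$ and $\tau'=x_5-x_2$, and the paths are the strands of color $1$. For $1\le i\le W$, read the $i$-th path starting from its boundary edge $e_1-e_2$. It enters the diamond with center $(-i,\,2W-at+i-1)$ in the direction $(-1,-1)$, and it ends at $(at-Rt-2i+1,\,-Rt)$. Between these points it has $W$ steps $(1,-1)$ and $(R-a)t+W+i-1\le m+7W$ steps $(-1,-1)$. It turns at most $2W$ times, so a system of paths has weight at most $4^{W^2}$.

Let $y_{ij}$ be the number of steps $(-1,-1)$ that precede the $j$-th step $(1,-1)$ of the $i$-th path. These numbers determine the paths. Since the paths do not cross, $y_{ij}$ weakly increases in both indices. By MacMahon's formula, the number of such arrays is at most
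$$
\prod_{i,j=1}^W\frac{m+7W+i+j-1}{i+j-1}\le V\,(m+9W)^{W^2}.
$$

Finally, $x_5=at/2-x_1-(z'-\tau')/2$, and $z'-\tau'$ never decreases along a path. On the triangles crossed by the $i$-th path we have $x_1\in\{i-1,i\}$ and $z'-\tau'\ge at-2W-2i$. Hence $x_5\le W+1$ and $z\le 2W+1$.
\end{proof}

\subsection{The right half}
Apply Lemma~\ref{lem:dictionary} to $L^+$, with the colors $(2,3,4,5)$ in the roles of $(1,2,3,4)$. The paths are the strands of color $3$. The $r$-th path goes from $(at+2r-1,0)$ to $(at+2r-1,T)$.

Let $Z_k$ be the total weight \eqref{eq:wt} of systems of $k$ paths with these endpoints, for $r=1,\dots,k$, in the whole strip $0\le\tau\le T$. The slanted sides of our polygon have slope $\pm1$, so they put no restriction on the paths. Thus $\Memb(L^+)$ is counted by $Z_t$, except that the paths cannot cross $\Gamma$, and a turn on $\Gamma$ has weight $1$.

A single path with a given starting point and $T$ steps has total weight $2\cdot3^{T-1}$. Therefore $Z_k\le3^{Tk}$, and
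\begin{equation}\label{eq:upper}
|\A_t|\le3^{Tt}\,V\,(4(m+9W))^{W^2}.
\end{equation}

Let $\A_t^\circ\subset\A_t$ consist of the membranes whose paths of color $3$ stay in the region $z>3at/4$.

\begin{lemma}\label{lem:trap}
Let $M\in\A_t^\circ$. If $\tilde M\in\Memb(tL)$ differs from $M$ only inside a ball of radius $t$, then $\tilde M\in\A_t$.
\end{lemma}

\begin{proof}
No triangle of $M$ of color $1$ or $3$ meets the slab $|z-at/2|\le at/8$, and neither does any boundary edge on which $x_1$ or $x_3$ varies. Suppose that a triangle of $\tilde M$ of color $i\in\{1,3\}$ meets the hyperplane $z=at/2$. It is not a triangle of $M$, so it lies in the ball. Hence the ball lies in the slab. Follow the strand of color $i$ through this triangle. The next triangle has color $i$ and meets the slab, so it too is not in $M$ and lies in the ball. By induction the strand never leaves the ball, and it cannot end on the boundary. This is impossible.

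So all triangles of $\tilde M$ that meet the hyperplane have colors $2,4,5$. By positivity, around each vertex in the hyperplane they are arranged as in the triangular lattice. Starting from the lower end of $\Gamma$, we can thus follow edges $e_2-e_4$ to its upper end.
\end{proof}

\section{Convoys}\label{sec:convoy}

We need systems of paths that are far apart, follow a prescribed route, and have almost the largest possible weight.

Give a path of length $\ell$ the probability proportional to $2^{\#\text{turns}}$. Then it turns independently at each point with probability $2/3$. If $\sigma_i=\pm1$ are its steps and $S_i=\sigma_1+\dots+\sigma_i$, then $S_i-\sigma_i/4$ is a martingale with increments bounded by $1$. Azuma's inequality gives
\begin{equation}\label{eq:azuma}
\Pr\bigl(\max_{i\le\ell}|S_i|\ge x\bigr)\le2e^{-(x-1)^2/2\ell}\qquad(x\ge1).
\end{equation}

\begin{definition}
For $\delta\in\{-d,0,d\}$, a {\it $\delta$-block\/} is a path with $K$ steps and displacement $\delta$ that stays within distance $s/4$ of its initial position and has at most $0.7K-1$ turns. Its weight is $2^{\#\text{turns}}$.
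\end{definition}

\begin{lemma}\label{lem:block}
The total weight of the $\delta$-blocks is at least $3^K\exp(-O(\delta^2/K+\log K))$.
\end{lemma}

\begin{proof}
Let $j=\lfloor K/3\rfloor$. The paths with displacement $\delta$ that start to the right and have $j$ runs in each direction have total weight
$$
2^{2j-1}\binom{(K+\delta)/2-1}{j-1}\binom{(K-\delta)/2-1}{j-1}\ge3^K\exp(-O(\delta^2/K+\log K)).
$$
The inequality follows from Stirling's formula, as the terms linear in $\delta$ cancel. So the displacement equals $\delta$ with probability at least $e^{-O(N^2)}$. The distance condition fails with probability $e^{-\Omega(N^4)}$ by \eqref{eq:azuma}. The condition on turns fails with probability $e^{-\Omega(K)}$.
\end{proof}

Choose an even $T_0\in[3st,3st+K]$ such that $B=(T-2T_0)/K$ is an integer.

\begin{definition}
Let $k\le2t$. Fix a {\it route\/} $(\delta_1,\dots,\delta_B)\in\{-d,0,d\}^B$ with sum zero, and an {\it offset\/} $o\in\{0,2,\dots,2s-4\}$. A {\it convoy\/} is a system of $k$ paths of the following form. In the first $T_0$ steps, the $r$-th path goes right from $at+2r-1$ until it reaches $at-1+rs+o$, and then alternates left and right steps. It continues with an arbitrary $\delta_1$-block, an arbitrary $\delta_2$-block, and so on. Its last $T_0$ steps are the first $T_0$ steps in reverse.
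\end{definition}

The paths of a convoy never meet, and they are at least $s/2$ apart in the rows $T_0\le\tau\le T-T_0$. So the weight \eqref{eq:wt} of a convoy is at least the product of the weights of its blocks. Let $\mathcal M$ be the sum of these products over all convoys with the given route and offset. It does not depend on the offset. Since $B=O(N^9t)$, $d^2/K=N^2$ and $T_0=O(N^{10}t)$, Lemma~\ref{lem:block} gives
\begin{equation}\label{eq:mass}
\mathcal M\ge
\begin{cases}
\bigl(3^Te^{-O(N^{10}t)}\bigr)^k&\text{for the zero route,}\\
\bigl(3^Te^{-O(N^{11}t)}\bigr)^k&\text{for any route.}
\end{cases}
\end{equation}

These estimates have errors of order $t^2$ in the exponent. The next lemma turns them into an estimate for one path.

\begin{lemma}\label{lem:logconcave}
We have $Z_{k+1}Z_{k-1}\le Z_k^2$. Consequently $Z_t\ge3^Te^{-O(N^{10}t)}Z_{t-1}$.
\end{lemma}

\begin{proof}
Let $\mathcal H[i,j]$ be the set of height functions of systems formed by the paths numbered $i,\dots,j$, normalized to equal $1-i$ far to the left. Its total weight is $Z_{j-i+1}$. If $q\in\mathcal H[1,k+1]$ and $q'\in\mathcal H[2,k]$, then
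$$
\max(q,q')\in\mathcal H[1,k],\qquad \min(q,q')\in\mathcal H[2,k+1].
$$
The first claim follows from \eqref{eq:FKG} and the four functions theorem \cite{AD}. So the ratios $Z_k/Z_{k-1}$ weakly decrease, and $(Z_t/Z_{t-1})^t\ge Z_{2t}/Z_t$. Now use $Z_t\le3^{Tt}$, and bound $Z_{2t}$ from below by the first case of \eqref{eq:mass}.
\end{proof}

\begin{proposition}\label{prop:barrier}
We have $|\A_t\setminus\A_t^\circ|\le e^{-N^{11}t/1000}\,|\A_t|$.
\end{proposition}

\begin{proof}
Let $Z'$ be the part of $Z_t$ in which the leftmost path reaches $z\le3at/4$. The weight of a system is at most the weight of its leftmost path alone times the weight of the system of the other paths. By \eqref{eq:azuma},
$$
Z'\le Z_{t-1}\cdot3^T\cdot2e^{-(at/4-1)^2/2T}\le Z_{t-1}\,3^Te^{-N^{11}t/700}.
$$
Lemma~\ref{lem:logconcave} gives $Z'\le e^{-N^{11}t/800}Z_t$. The right halves of the membranes in $\A_t^\circ$ number exactly $Z_t-Z'$. The other elements of $\Memb(L^+)$ number at most $Z'$.
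\end{proof}

\section{Kinks}\label{sec:kinks}

We now construct membranes outside $\A_t$. Let $L'$ be the loop obtained from $tL$ by replacing $e_1$ with $e_5$. It has the colors $2,3,4,5$, and it projects to the same polygon as $tL$. By Lemma~\ref{lem:dictionary}, a convoy of $t$ paths that stays in the region $z\ge W/4$, together with a choice of diagonal at each turn, determines a membrane $M'\in\Memb(L')$. We will restore color $1$ by inserting edges $e_1-e_5$, which we call {\it kinks}.

\subsection{Inserting kinks}
The level of a vertex of $M'$ is $p=z+x_3$. Here $-x_3$ is the number of paths to the left of the vertex. A {\it rung\/} is an edge that joins two different levels. Directed towards the higher level, it has direction $(1,\pm1)$ or $(2,0)$. The rungs between levels $p-1$ and $p$ are the edges crossed by one strand of color $5$. They are ordered along this strand from bottom to top, and the rows of their endpoints weakly increase in this order. Let $d^-(v)$ and $d^+(v)$ be the numbers of rungs from $v$ to a lower level and to a higher level.

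The $\nu$-th {\it window\/} is the pair of rows $2\nu+1$ and $2\nu+2$. A {\it cell\/} is a pair $(i,j)\in[W]^2$, and its {\it level\/} is $p_{ij}=W+i-j$. A {\it schedule\/} assigns to each cell a window $\nu_{ij}$ within the rows $at+2\le\tau\le T-at-2$, so that
$$
\nu_{i+1,j}\ge\nu_{ij}+2,\qquad \nu_{i,j+1}\ge\nu_{ij}+2.
$$
Two cells whose levels differ by at most $1$ are comparable in $[W]^2$, so they get different windows.

\begin{lemma}\label{lem:insert}
Take $M'$ as above and a schedule. For each cell, choose a vertex $v$ of level $p_{ij}$ in the window $\nu_{ij}$, a rung from $v$ to a lower level, and a rung from $v$ to a higher level. These data determine an element of $\Memb(tL)$, and different data give different elements.
\end{lemma}

\begin{proof}
For each cell, cut $M'$ along the two chosen rungs. This splits $v$ into a lower copy $v'$ and an upper copy $v''$. Fill the hole with an edge $v'v''$ and two triangles.

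We keep $x_2,x_3,x_4$ and $p=x_1+x_5$ at every vertex, so it remains to define $x_1$. Let it be $0$ at level $0$, and $W$ at levels $p\ge2W$. For $0<p<2W$, each cut of level $p$ separates the part of the membrane between the level curves $p\pm\frac12$. At a vertex of level $p$, let $x_1$ be $\max(0,p-W)$ plus the number of cuts of level $p$ below the vertex.

To check the edges, start from the word $5^W1^W$. For each cell, in the order of the schedule, exchange the letters in positions $p_{ij}$ and $p_{ij}+1$. Each exchange replaces $51$ by $15$, and the last word is $1^W5^W$. Our value of $x_1$ at level $p$ counts the letters $1$ among the first $p$ letters. The level curve $p-\frac12$ meets the cuts of levels $p-1$ and $p$ in the order of the schedule, because their windows differ by at least $2$. Therefore each old rung $e_5-e_c$ across this curve becomes $e_5-e_c$ or $e_1-e_c$, according to the current $p$-th letter. Each old triangle is translated, possibly with color $5$ replaced by color $1$. Each new edge is $v''-v'=e_1-e_5$, and each new triangle has colors $1,5,c$. The boundary is $tL$.

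For positivity, use the points
$$
u_1=(1,\eta),\quad u_2=(0,1),\quad u_3=(-1,0),\quad u_4=(0,-1),\quad u_5=(1,0),
$$
with small $\eta>0$. The old triangles remain positive. The point $v''$ is directly above $v'$, and the two chosen rungs point to the left and to the right. So the new triangles are positive too, and the membrane is minimal by Theorem~\ref{thm:LP}. Contracting the kinks recovers the data.
\end{proof}

\subsection{The attraction}
Fix the convoy and choose the diagonals at its turns independently and uniformly. For $0<p<2W$ and a window $\nu$ that is allowed in a schedule, let
$$
\omega(p,\nu)=\E\sum_v d^-(v)\,d^+(v),
$$
where $v$ runs over the vertices of level $p$ in the window $\nu$. A diagonal affects only two consecutive levels in one row. So different cells of a schedule depend on different diagonals, and the average number of choices in Lemma~\ref{lem:insert} is $\prod_{i,j}\omega(p_{ij},\nu_{ij})$.

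\begin{lemma}\label{lem:attract}
In a given window, $\omega$ equals $4$ at all levels, except for three consecutive levels at each path. If the path turns $u=0$, $1$ or $2$ times in the window, then the three values are, up to reversal,
$$
(4,8,4),\qquad(5,5,4),\qquad(5,2,5),
$$
respectively. The sum $g$ of $\log(\omega/4)$ over these three levels satisfies
\begin{equation}\label{eq:g}
g\ge\log2-\frac u2\log\frac{64}{25}.
\end{equation}
\end{lemma}

\begin{proof}
Near the levels under consideration, the paths are at least $s/2$ apart. Away from the paths, $M'$ is a triangular lattice. Each level then has one vertex in each window, with $d^-=d^+=2$.

In a diamond visited by a path, the vertices $\mathsf W$ and $\mathsf E$ have consecutive levels. If the path is straight, then the horizontal diagonal is present, and $d^+(\mathsf W)=d^-(\mathsf E)=2$. If the path turns at a local maximum of $z$, then $\mathsf N$ and $\mathsf S$ have the same level as $\mathsf W$. In this case $(d^+(\mathsf W),d^-(\mathsf E))$ is $(0,2)$ or $(1,3)$, depending on the diagonal. A local minimum is symmetric. So the averages of $d^-d^+$ at $(\mathsf W,\mathsf E)$ are
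$$
(4,4)\ \text{if straight},\qquad(1,5)\ \text{at a maximum},\qquad(5,1)\ \text{at a minimum}.
$$

Suppose that the path moves right between the two rows of the window; the other case is the mirror image. The vertices $\mathsf W,\mathsf E$ have levels $\ell,\ell+1$ in the first row and $\ell+1,\ell+2$ in the second row. The window has no other vertices of these levels. A turn in the first row is a minimum, and a turn in the second row is a maximum. Adding the contributions gives the three triples. The corresponding values of $e^g$ are $2$, $25/16$ and $25/32$, which proves \eqref{eq:g}.
\end{proof}

Consider the $K$ rows that follow the starting row of a block. They form $K/2$ windows and contain at most $0.7K$ turns, including a possible turn at the junction with the next block. By \eqref{eq:g}, the average of $g$ over these windows is at least
\begin{equation}\label{eq:gain}
\log2-0.7\log\frac{64}{25}>\frac1{30}.
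\end{equation}
Thus a path of color $3$ makes room for kinks. This is the attraction.

\subsection{The detour}
\begin{proposition}\label{prop:lower}
We have
$$
|\Memb(tL)|\ge3^{Tt}\,V\,(4m)^{W^2}\exp\Bigl(\frac{wt^2}{300}-O(N^{11}t^2)-O_N(t)\Bigr).
$$
\end{proposition}

\begin{proof}
Choose $y\in\O$ and $\theta\in\{0,\dots,K/2-1\}$ uniformly and independently. Then
$$
\nu_{ij}=\bar\nu_{ij}+\theta,\qquad\text{where }\bar\nu_{ij}=at/2+\lfloor my_{ij}\rfloor+2(i+j),
$$
is a schedule. For fixed $\theta$, any one schedule has probability at most $1/(Vm^{W^2})$.

We first choose the route. The entries of $y$, when sorted, are distributed as the order statistics of independent uniform variables. So on average half of the cells have $y_{ij}\in[\frac14,\frac34]$. At least three quarters of the cells have level in $[W/2,3W/2]$. Divide this range of levels into $2w/s$ intervals of length $st/2$. For one of these intervals $I$, the expected number of cells with $p_{ij}\in I$ and $y_{ij}\in[\frac14,\frac34]$ is at least
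\begin{equation}\label{eq:count}
\frac{W^2}5\cdot\frac s{2w}=\frac{swt^2}{10}.
\end{equation}

For a window $\nu$, let $D(\nu)$ be the sum of the $\delta_i$ over the blocks that have been completed, and let
$$
J(\nu)=[at+D(\nu),\ at+D(\nu)+(s-1)t].
$$
Take a route of the form $(-d,\dots,-d,0,\dots,0,d,\dots,d)$ such that, during its middle part, $J$ contains the $10s$-neighborhood of $I$. The convoy then stays in $z\ge W/4$. Each moving part takes at most $atK/d=T/20$ rows. So all cells with $y_{ij}\in[\frac14,\frac34]$ are scheduled well inside the middle part.

Choose the offset $o$ uniformly. Choose all blocks independently, with probabilities proportional to their weights. Put $\varphi=\log(\omega/4)$, so that $|\varphi|\le\log2$. Lemma~\ref{lem:insert} gives a lower bound on $|\Memb(tL)|$ for each value of $(o,\theta)$. Averaging these bounds and applying Jensen's inequality, we get
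\begin{equation}\label{eq:jensen}
|\Memb(tL)|\ge\mathcal M\,V\,(4m)^{W^2}\exp\Bigl(\E\sum_{i,j}\varphi(p_{ij},\nu_{ij})\Bigr).
\end{equation}

Now fix $y$. Call a cell {\it exceptional\/} if $p_{ij}$ is within $10s$ of an endpoint of $J(\bar\nu_{ij})$, or if $\bar\nu_{ij}$ is within $2K$ of the beginning or end of one of the three parts of the route. There are only $O_N(t)$ exceptional cells. Indeed, a window contains at most one cell of each level. While the convoy moves, each level is near an endpoint of $J$ for $O_N(1)$ windows. While it rests, only $O(s)$ levels are near an endpoint, and each level has at most $W$ cells.

Consider a cell that is not exceptional, and write $p=p_{ij}$. If $p\notin J(\bar\nu_{ij})$, then $\varphi(p,\nu_{ij})=0$. Suppose that $p\in J(\bar\nu_{ij})$. When the $r$-th path is at position $z$, the vertex on its left has level $z-r$. So the contribution of this path to $\varphi(p,\nu)$ has the form
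$$
\Phi_{r,\nu}\bigl(p-at-D(\nu)-r(s-1)-o\bigr).
$$
Here $\Phi_{r,\nu}$ is a random function supported in $[-s,s]$, and its law does not depend on $r$ or $o$. The sum of its values is the quantity $g=g_\nu$ of Lemma~\ref{lem:attract}. Since $s-1$ is odd, every integer can be written in exactly one way as $r(s-1)+o$. The cell is far from the ends of $J$, so all values of $r$ that matter lie in $[1,t]$. Averaging over the blocks and over $o$, we obtain
$$
\E\,\varphi(p,\nu)=\frac{\E\,g_\nu}{s-1}.
$$
Within one part of the route, $\E\,g_\nu$ is periodic in $\nu$ with period $K/2$. Averaging over $\theta$ and using \eqref{eq:gain}, we find that the cell contributes at least $1/(30s)$.

By \eqref{eq:count}, the expectation in \eqref{eq:jensen} is thus at least $wt^2/300-O_N(t)$. Finally, use \eqref{eq:mass} with $k=t$.
\end{proof}

\section{Slow mixing}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
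Divide \eqref{eq:upper} by the bound of Proposition~\ref{prop:lower}. We have
$$
\Bigl(1+\frac{9W}m\Bigr)^{W^2}\le\exp(O(w^3t^2/R))=\exp(O(N^{11}t^2)),
$$
and therefore
$$
\frac{|\A_t|}{|\Memb(tL)|}\le\exp\Bigl(-\frac{N^{12}t^2}{300}+O(N^{11}t^2)+O_N(t)\Bigr).
$$
For large $N$ and then large $t$, this proves (1) with $c=1$.

Now start a chain of range $t$ from the uniform distribution on $\A_t$. The initial distribution gives each state probability at most $1/|\A_t|$. Since the chain preserves the uniform distribution, the same bound holds at all later times. By Proposition~\ref{prop:barrier}, at any given time the chain is in $\A_t\setminus\A_t^\circ$ with probability at most $e^{-N^{11}t/1000}$. By Lemma~\ref{lem:trap}, it cannot leave $\A_t$ without first visiting this set. A union bound over $e^t$ steps proves (2). After these steps the chain is still, with high probability, in a set of vanishing stationary measure. This gives the bound on the mixing time.
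\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:plabic}]
By \cite[Proposition~26.3]{LP}, there is a positroid loop $\hat L$ with the same strand permutation as $L$. Let $P$ be its positroid polytope. The loop of $tP$ is $t\hat L$. For both $L$ and $\hat L$, dilation replaces each strand by $t$ parallel strands, so $tL$ and $t\hat L$ have the same strand permutation. By \cite[Theorem~23.6]{LP}, both $\Memb(tL)$ and $\Memb(t\hat L)$ are identified with the set of reduced plabic graphs with this permutation, compatibly with local moves. Now apply Theorem~\ref{thm:main}.
\end{proof}

\begin{remark}
The proof uses the double crossings of antiparallel strands that reduced plabic graphs allow. It does not apply to rhombus tilings, where two pseudolines cross at most once. It also says nothing about the mixing time for the top positroid cell.
\end{remark}

\end{document}
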